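\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\frC}{\mathfrak{C}}
\newcommand{\gT}{\mathbf{T}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\et}{^{\star}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{ass}{Assumption}
\theoremstyle{definition}
\newtheorem{exa}{Example}

\begin{document}
\title[Optimal approximation constants]{Optimal Approximation Constants for T-Posterior Randomised Estimators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We build randomised estimators from statistics that compare two parameters through a panel of other ones. Our general risk bound needs only half of the main assumption of Baraud and Romon, and it reduces every term of their bound for the $T$-posterior. We use it to determine the best possible constant in front of the approximation error for the squared Hellinger loss, both for densities and for Poisson intensities. This constant is $2+\sqrt2$ for an estimator that lies in the model and is accurate with high probability, $3$ if it only has to be accurate on average, and $2$ if it may leave the model. The bounds are non-asymptotic, involve a local measure of complexity and allow for corrupted data.
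\end{abstract}

\maketitle

\section{Introduction}
This paper studies the price that a test-based randomised estimator pays for a wrong model. We observe a random variable $X$ and are given a parameter space $\Theta$ with a prior $\pi$. \citet{BR}, hereafter [BR], turn a statistic that compares two parameters into a data-dependent distribution on $\Theta$, which they call the $T$-posterior. Their main theorem bounds the loss of a draw $\widehat\theta$ from it. For an $n$-sample with distribution $P\et$ and the Hellinger distance $h$, it gives, with probability at least $1-3e^{-\xi}$,
\begin{equation}\label{eq-intro}
h^{2}(P\et,P_{\widehat\theta})\le \inf_{\theta\in\Theta}\left[C\,h^{2}(P\et,P_{\theta})+C'\,\frac{r(\theta)+1+\xi}{n}\right],
\end{equation}
where $r(\theta)$ measures the complexity of the model near $\theta$. More data reduce the effect of $C'$ but not that of $C$. With the numerical values in [BR], $C$ exceeds $10^{7}$. We strengthen their theorem and use the stronger version to find the smallest possible $C$.

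Two ingredients are needed. The first is a pair of statistics $S(\theta,z)$ and $S'(\theta',z)$ that score parameters against a \emph{panel} $z=(z_{1},\dots,z_{k})\in\Theta^{k}$. The second is a posterior that passes the accuracy of these scores on to the estimator without loss.

A noiseless heuristic explains the idea. Let $L(\theta)$ be the loss of $\theta$ and suppose that $S(\theta,z)-S'(\theta',z)\le aL(\theta)-bL(\theta')$. Let us write a probability $\rho$ in place of an argument that is integrated against $\rho$ or $\rho^{\otimes k}$, and suppose also that $S'(\rho,\rho)\le S(\rho,\rho)$ for all $\rho$. If $\rho$ is carried by the minimisers of $S(\cdot,\rho)$ and $\widehat\theta$ minimises $S'(\cdot,\rho)$, then
\[
S'(\widehat\theta,\rho)\le S'(\rho,\rho)\le S(\rho,\rho)\le S(\theta,\rho)\quad\text{for every }\theta.
\]
Hence $L(\widehat\theta)\le (a/b)\inf_{\theta}L(\theta)$. Theorem~\ref{thm-main} is a rigorous version of this argument for noisy scores. It then remains to design scores with the smallest ratio $a/b$.

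\subsection{Randomised estimators based on tests}
Robust substitutes for the Bayes posterior were proposed by \citet{BB20} and \citet{B24}. They descend from $T$-estimators \citep{Bi06} and $\rho$-estimators \citep{BB18}. We owe to [BR] the setting of this paper, their treatment of corrupted data, and the principle that a Laplace transform at fixed parameter values is all one needs to control. \citet{KA} analyse a softmax version of the $\rho$-posterior. They bound its mean loss with the constant $C=104$ and a global complexity term.

Ratios of partition functions, which we use to measure local complexity, go back to \citet{Ca07} and \citet{Zh06}. The fixed point in our proofs is a logit equilibrium in the sense of \citet{MP}.

\subsection{Robustness and approximation constants}
For the total variation loss and a model with $M$ elements, the optimal constants are known. They are $3$ for estimators in the model, $2$ for arbitrary estimators \citep{BKM}, and $3-2/M$ for mixtures \citep{AACS}. \citet{Aetal} and \citet{KST} recently gave fast algorithms with optimal constants. They compare the candidates with an auxiliary density, namely a weighted quantile of the candidates. Our panel plays a related role.

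For the squared Hellinger loss, inequalities like \eqref{eq-intro} are usually stated with a large or unspecified $C$; see \citet{CL} for a recent account. As far as we know, the optimal value has not been determined even for $M=2$. In that case the test of \citet{B11} achieves $3+2\sqrt2$, and Proposition~7 of [BR] lowers this to $5$. \citet{MBS} prove the lower bound $2+\sqrt2$ and leave the gap open, except for candidates with disjoint supports.

\subsection{What does this paper add?}
Theorem~\ref{thm-main} bounds pointwise the density of a draw from a new, explicit posterior. With a panel of size one, it improves every term of the bound in Theorem~1 of [BR], under a weaker assumption (Corollary~\ref{cor-BR}).

With larger panels, we come arbitrarily close to the following constants for the squared Hellinger loss (Theorem~\ref{thm-Hell}), and none of them can be lowered (Theorem~\ref{thm-low}).
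\begin{center}
\begin{tabular}{lc}
\hline
Quantity bounded with high probability & Optimal constant\\
\hline
loss of a draw from the posterior & $C_{1}=2+\sqrt2$\\
posterior mean of the loss & $C_{2}=3$\\
loss of the posterior mixture & $C_{3}=2$\\
\hline
\end{tabular}
\end{center}
Each line uses its own posterior. The results cover infinite models and corrupted data, and the remainder is of order $1/n$ in parametric models. The case $M=2$ of the first line closes the gap left by \citet{MBS}. We do not claim that the constants in the remainder are optimal, and we do not address computation.

\subsection{Organisation and notation}
Section~\ref{s-set} describes the setting and Section~\ref{s-comp} the measures of complexity. The posteriors and the main theorem are in Section~\ref{s-post}. Section~\ref{s-Hell} treats densities and intensities. Theorem~\ref{thm-main} is proved in Section~\ref{s-pmain} and the other results in Section~\ref{s-other}.

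We write $y_{+}=\max\{y,0\}$, and $\KL(\rho)$ is the Kullback--Leibler divergence of $\rho$ with respect to $\pi$. The panel size is $k\ge1$. Throughout, $m=k+1$ and $\rho^{k}=\rho^{\otimes k}$. For a function $F$ on $\Theta\times\Theta^{k}$ we set $F(\theta,\rho)=\int F(\theta,z)d\rho^{k}(z)$ and $F(\rho,\rho)=\int F(\theta,\rho)d\rho(\theta)$. For finite measures, $H^{2}(\nu,\nu')=\frac12\int(\sqrt{d\nu}-\sqrt{d\nu'})^{2}$. We write $h$ in place of $H$ for probabilities.

\section{The statistical setting}\label{s-set}
The observation $X$ takes values in a measurable space $(E,\mathcal E)$, and $(\Theta,\mathfrak B,\pi)$ is a probability space. A posterior is a Markov kernel from $E$ to $\Theta$. Draws from it use auxiliary randomness that is independent of all other variables and events.

The quality of a parameter is given by an unknown measurable function $L:\Theta\to[0,\infty)$. One may take $L=\ell(\theta\et,\cdot)$ for a loss $\ell$ and a target $\theta\et$. One may also measure the loss directly from the true distribution, which matters when constants are at stake. We set
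\[
Z(s)=\int_{\Theta}e^{-sL}d\pi\quad\text{for }s\ge0.
\]
As in [BR], we work on an event $B$ of positive probability, such as the event that few data are corrupted. We write $\P_{B}$ and $\E_{B}$ for the probability and expectation given $B$.

\section{The complexity of the parameter space at a point}\label{s-comp}
Let $\ell:\Theta^{2}\to[0,\infty)$ be measurable in its second argument, and set $V_{\theta}(r)=\pi(\{\theta':\ell(\theta,\theta')\le r\})$. For $\gamma>0$, the $\pi$-complexity $r_{\gamma}(\theta)$ of [BR] is the least $r_{0}\ge0$ such that
\[
0<V_{\theta}(2r)\le e^{\gamma r}V_{\theta}(r)\quad\text{for all }r\ge r_{0}.
\]
It exists by their Lemma~3. We also use
\[
D_{\gamma}(\theta,r)=\left[\log\frac{\int e^{-2\gamma\ell(\theta,\theta')}d\pi(\theta')}{V_{\theta}(r)}\right]_{+}
\quad\text{and}\quad
\frC_{k}(\theta)=\inf_{r\ge0}\left[r+kD_{\gamma_{k}}(\theta,r)\right],
\]
where $\gamma_{k}=1/(14k^{3})$ and $D_{\gamma}(\theta,r)=+\infty$ if $V_{\theta}(r)=0$.

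\begin{lem}\label{lem-comp}
For all $\gamma>0$ and $\theta\in\Theta$, $D_{\gamma}(\theta,r_{\gamma}(\theta))\le\log2$. Moreover,
\begin{equation}\label{eq-comp}
\frC_{k}(\theta)\le\min\left\{r_{\gamma_{k}}(\theta)+k\log2,\ \inf_{r\ge0}\left[r+k\log\frac1{V_{\theta}(r)}\right]\right\}.
\end{equation}
\end{lem}

In the parametric case, where $V_{\theta}(2r)\le e^{d}V_{\theta}(r)$ for all $r>0$, we have $r_{\gamma}(\theta)\le d/\gamma$. Then $\frC_{k}(\theta)$ is bounded in terms of $k$ and $d$ only. If $V_{\theta}(\overline r)\ge e^{-\gamma\overline r}$ for some $\gamma>0$, then $\frC_{k}(\theta)\le(1+k\gamma)\overline r$. The bounds of [BR] based on the critical radius, on entropy or on hierarchical priors therefore all apply to $\frC_{k}$, up to a factor depending on $k$.

\section{The posterior distributions and their main properties}\label{s-post}
\subsection{The posterior distributions}
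Let $S,S':E\times\Theta\times\Theta^{k}\to\R$ be measurable, and set
\[
\Delta(x,\theta,\theta',z)=S(x,\theta,z)-S'(x,\theta',z).
\]
Given $\theta_{0},\dots,\theta_{k}$, we denote by $\theta_{-j}$ the $k$-tuple obtained by deleting $\theta_{j}$.

\begin{ass}\label{ass-bal}
The following hold for each $x\in E$.
\begin{enumerate}
\item[(i)] For all $\theta_{0},\dots,\theta_{k}\in\Theta$, $\ \sum_{j=0}^{k}\Delta(x,\theta_{j},\theta_{j},\theta_{-j})\ge0$.
\item[(ii)] There are measurable sets $\Theta_{N}\uparrow\Theta$ such that $S(x,\cdot)$ and $S'(x,\cdot)$ are bounded on $\Theta_{N}^{m}$, and $\Delta(x,\cdot)$ is bounded from above on $\Theta_{N}\times\Theta\times\Theta^{k}$.
\end{enumerate}
\end{ass}
Condition (i) replaces the antisymmetry of a pairwise test. Condition (ii) only serves to make integrals finite. We define
\begin{gather*}
W_{x}(\theta,\theta')=\int e^{\Delta(x,\theta,\theta',z)}d\pi^{k}(z),\\
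q_{x}(\theta')=\left[\int W_{x}(\theta,\theta')^{-1/m}d\pi(\theta)\right]^{-m},
\end{gather*}
and the \emph{panel posterior} $\pi_{x}$ by
\begin{equation}\label{def-post}
\frac{d\pi_{x}}{d\pi}=\frac{q_{x}}{\int q_{x}d\pi}.
\end{equation}
It is the Bayes posterior when $S$ and $S'$ both equal the negative log-likelihood. The key fact is that its normalising constant is bounded from below for \emph{every} data set.

\begin{prop}\label{prop-norm}
Under Assumption~\ref{ass-bal}, $1\le\int q_{x}d\pi<\infty$ for all $x\in E$.
\end{prop}

To bound averaged losses we use a second construction. Suppose that $S'=0$ and that $S(x,\cdot)$ is bounded for each $x$. An \emph{equilibrium posterior} is a kernel $x\mapsto\rho_{x}$ such that
\begin{equation}\label{def-eq}
k\,\KL(\rho_{x})+k\log\int e^{-S(x,\theta,\rho_{x})/k}d\pi(\theta)\le1\quad\text{for all }x\in E.
\end{equation}

\begin{prop}\label{prop-eq}
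If Assumption~\ref{ass-bal} holds, $S'=0$ and $S(x,\cdot)$ is bounded for each $x$, then an equilibrium posterior exists.
\end{prop}

\subsection{The main assumption}
\begin{ass}\label{ass-lap}
There are numbers $A\in\R$ and $a,b,c\ge0$, and a measurable function $G:\Theta^{k}\to[0,\infty)$, such that for all $\theta,\theta'\in\Theta$ and $z\in\Theta^{k}$,
\[
\log\E_{B}\left[e^{\Delta(X,\theta,\theta',z)}\right]\le A+aL(\theta)-bL(\theta')-G(z)-c\sum_{j=1}^{k}L(z_{j}).
\]
\end{ass}

\begin{exa}[The framework of Baraud and Romon]\label{ex-BR}
In [BR], $L=\ell(\theta\et,\cdot)$ and the statistic $\gT(x,\theta,\theta')$ is antisymmetric in $(\theta,\theta')$. For each $x$, it is the sum of a bounded function and of $f(x,\theta)-f(x,\theta')$, with $f\ge0$ measurable. Given $\lambda>0$ and $\beta\in(0,1)$, they assume for both $\kappa=\beta$ and $\kappa=2-\beta$ that
\begin{multline}\label{eq-BRass}
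\log\E_{B}\left[e^{\lambda(\kappa\gT(X,\theta_{3},\theta_{2})-\gT(X,\theta_{3},\theta_{1}))}\right]\\
\le A_{\kappa}+c_{1}(\kappa)L(\theta_{1})-c_{2}(\kappa)L(\theta_{2})+c_{3}(\kappa)L(\theta_{3}).
\end{multline}
Here $A_{\kappa}\ge0$, $c_{1}(\kappa)\ge0$, $c_{2}(\kappa)>0$ and $c_{3}(\beta)<0\le c_{3}(2-\beta)$.

Take $k=1$, $S=\lambda\gT$ and $S'=\lambda\beta\gT$. Antisymmetry gives Assumption~\ref{ass-bal}(i). Up to a bounded function, $\Delta$ equals $\lambda[f(x,\theta)-\beta f(x,\theta')-(1-\beta)f(x,z)]$, so (ii) holds with $\Theta_{N}=\{f(x,\cdot)\le N\}$. Finally, the single case $\kappa=\beta$ of \eqref{eq-BRass} is Assumption~\ref{ass-lap} with $A=A_{\beta}$, $a=c_{1}(\beta)$, $b=c_{2}(\beta)$, $c=|c_{3}(\beta)|$ and $G=0$.
\end{exa}

\subsection{The main result}
\begin{thm}\label{thm-main}
Let Assumptions~\ref{ass-bal} and~\ref{ass-lap} hold.
\begin{enumerate}
\item[(i)] The panel posterior satisfies, for every $\theta\in\Theta$,
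\begin{equation}\label{eq-point}
\E_{B}\left[\frac{d\pi_{X}}{d\pi}(\theta)\right]\le e^{A-bL(\theta)}\,\frac{Z(c)^{k}}{Z(a/m)^{m}}.
\end{equation}
Consequently, a draw $\widehat\theta$ from $\pi_{X}$ satisfies, for $0\le s\le b$,
\begin{equation}\label{eq-mom}
\E_{B}\left[e^{sL(\widehat\theta)}\right]\le e^{A}\,\frac{Z(b-s)\,Z(c)^{k}}{Z(a/m)^{m}}.
\end{equation}
\item[(ii)] If $S'=0$ and $S(x,\cdot)$ is bounded for each $x$, every equilibrium posterior satisfies
\begin{equation}\label{eq-mom2}
\E_{B}\left[\exp\left(\int G\,d\rho_{X}^{k}\right)\right]\le e^{A+1}\left[\frac{Z(c)}{Z(a/k)}\right]^{k}.
\end{equation}
\end{enumerate}
\end{thm}

For a countable $\Theta$ and $b>0$, take $s=b$ in \eqref{eq-mom} and use $Z\le1$. With $\P_{B}$-probability at least $1-e^{-\xi}$,
\[
L(\widehat\theta)\le\inf_{\theta\in\Theta}\left[\frac ab L(\theta)+\frac{m\log(1/\pi(\{\theta\}))+A+\xi}{b}\right].
\]
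The leading constant is exactly that of the noiseless heuristic.

We now return to Example~\ref{ex-BR}. Let $3\gamma=\min\{c_{2}(\beta),c_{2}(2-\beta),|c_{3}(\beta)|\}$. Theorem~1 of [BR] states that, with $\P_{B}$-probability at least $1-2e^{-\xi}$, a draw from their posterior has loss at most
\begin{equation}\label{eq-BRthm}
2^{J}\left[r_{\gamma}(\theta\et)+\frac{(A_{\beta}+A_{2-\beta})/2+1+\xi}{\gamma}\right],
\end{equation}
where the constant $J$ satisfies $2^{J}\ge4+2c_{1}(\beta)/\gamma$.

\begin{cor}\label{cor-BR}
In Example~\ref{ex-BR}, assume \eqref{eq-BRass} for $\kappa=\beta$ only, and let $0<3\gamma\le\min\{c_{2}(\beta),|c_{3}(\beta)|\}$. For $\xi>0$, a draw from the panel posterior satisfies, with $\P_{B}$-probability at least $1-2e^{-\xi}$,
\begin{equation}\label{eq-cor}
\ell(\theta\et,\widehat\theta)\le\frac{c_{1}(\beta)}{\gamma}\,r_{\gamma}(\theta\et)+\frac{A_{\beta}+\log2+\xi}{\gamma}.
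\end{equation}
\end{cor}
For the same statistic, prior and $\gamma$, each term of \eqref{eq-cor} is at most half of the corresponding term of \eqref{eq-BRthm}. The factor $2^{J}$, which equals $8192$ in the applications of [BR], no longer multiplies the misspecification and deviation terms. The more important gain is that Theorem~\ref{thm-main} allows $k>1$, which we exploit next.

\section{Estimating a density or an intensity with optimal constants}\label{s-Hell}
\subsection{The statistical framework}
Let $(\cX,\mathcal A,\mu)$ be a $\sigma$-finite measure space. The model consists of finite measures $\nu_{\theta}=u_{\theta}^{2}\cdot\mu$, where $u_{\theta}\ge0$ is jointly measurable on $\Theta\times\cX$. We observe a finite point process $X$ on $\cX$. It is a possibly corrupted version of a finite point process $X\et$ for which, for some finite measure $\nu\et$,
\begin{equation}\label{eq-subP}
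\E\left[\exp\left(\int f\,dX\et\right)\right]\le\exp\left(\int(e^{f}-1)d\nu\et\right)
\end{equation}
for all bounded measurable $f$. Nothing else is assumed about $\nu\et$. We let $B$ be an event on which $X$ is obtained from $X\et$ by at most $t$ additions or deletions of points. These may depend on $X\et$ in any way. We take
\[
L(\theta)=H^{2}(\nu\et,\nu_{\theta})\quad\text{and}\quad\ell(\theta,\theta')=H^{2}(\nu_{\theta},\nu_{\theta'}).
\]

\begin{exa}[Densities]
Let $X\et=\sum_{j=1}^{n}\delta_{X_{j}\et}$, where the $X_{j}\et$ are independent and the average of their distributions is $P\et$. Since $1+y\le e^{y}$, \eqref{eq-subP} holds with $\nu\et=nP\et$. With $\nu_{\theta}=nP_{\theta}$, we get $L(\theta)=nh^{2}(P\et,P_{\theta})$. Replacing an observation counts as one deletion and one addition.
\end{exa}

\begin{exa}[Poisson processes with covariates]
Independent Poisson processes $X_{1}\et,\dots,X_{n}\et$ on a space $\cX_{0}$ form a single Poisson process on $\cX=\{1,\dots,n\}\times\cX_{0}$. Then \eqref{eq-subP} is an equality, and $H^{2}$ is the sum of the $n$ squared Hellinger-type distances. This is the framework of Section~5 of [BR].
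\end{exa}

\subsection{The test statistics and the properties of the posteriors}
Fix an integer $k\ge25$ and set
\begin{gather*}
K_{1}=\left(1-\sqrt{\frac{m}{2k}}\right)^{-1},\qquad K_{2}=3+\frac2k,\qquad K_{3}=2+\frac1k,\\
\alpha=\frac{K_{1}}{\sqrt8},\qquad\lambda=\frac1{6k}.
\end{gather*}
Choose $i\in\{1,2,3\}$ according to the line of the table in the introduction. With $e_{1},e_{2},e_{3}$ the canonical basis of $\R^{3}$, let
\[
(\omega_{1},\omega_{2},\omega_{3})=\left(1-\frac1k\right)e_{i}+\frac1k\,e_{2},\qquad K=\omega_{1}K_{1}+\omega_{2}K_{2}+\omega_{3}K_{3}.
\]
For $\theta\in\Theta$ and $z\in\Theta^{k}$, define the following functions on $\cX$, with $0/0=0$:
\begin{gather*}
\overline u_{z}=\frac1k\sum_{j=1}^{k}u_{z_{j}},\qquad
\tau_{z}=\Bigl(\frac1k\sum_{j=1}^{k}u_{z_{j}}^{2}\Bigr)^{1/2},\qquad
\sigma_{\theta,z}=\Bigl(\frac{u_{\theta}^{2}+k\tau_{z}^{2}}{m}\Bigr)^{1/2},\\
g_{\theta,z}=\frac{\left(Ku_{\theta}-(\omega_{1}\alpha+\omega_{3})\tau_{z}-\omega_{2}\overline u_{z}\right)_{+}}{\sigma_{\theta,z}},\qquad
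g'_{\theta,z}=\frac{\omega_{1}(\alpha\tau_{z}-u_{\theta})_{+}}{\sigma_{\theta,z}}.
\end{gather*}
The statistics are
\begin{align*}
S(X,\theta,z)&=\lambda\Bigl[(K-1)X(\cX)+\int\left(Ku_{\theta}^{2}-(1-\omega_{1})\tau_{z}^{2}\right)d\mu\\
&\hspace{4cm}-\int g_{\theta,z}\left(dX+\sigma_{\theta,z}^{2}d\mu\right)\Bigr],\\
S'(X,\theta,z)&=\lambda\Bigl[\omega_{1}\int u_{\theta}^{2}d\mu+\int g'_{\theta,z}\left(dX+\sigma_{\theta,z}^{2}d\mu\right)\Bigr].
\end{align*}
They develop an idea of \citet{B11}, who linearises the Hellinger affinity at the average of two candidates. We linearise at the average of $m$ candidates, and we keep only positive parts.

For $i=1$, we draw $\widehat\theta$ from the panel posterior. For $i\in\{2,3\}$ we have $S'=0$. In these two cases we assume that $\sup_{\theta}\nu_{\theta}(\cX)<\infty$, which is automatic for densities, and we use an equilibrium posterior $\rho_{X}$. The three losses are
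\begin{gather*}
R_{1}=H^{2}(\nu\et,\nu_{\widehat\theta}),\qquad R_{2}=\int H^{2}(\nu\et,\nu_{\theta})d\rho_{X}(\theta),\\
R_{3}=H^{2}\Bigl(\nu\et,\int\nu_{\theta}\,d\rho_{X}(\theta)\Bigr).
\end{gather*}

\begin{thm}\label{thm-Hell}
Let $(C_{1},C_{2},C_{3})=(2+\sqrt2,\,3,\,2)$, $k\ge25$ and $i\in\{1,2,3\}$. The posterior described above is well defined. For every $\xi>0$, with probability at least $\P(B)-e^{-\xi}$,
\[
R_{i}\le\inf_{\theta\in\Theta}\left[\left(C_{i}+\frac{22}{k}\right)H^{2}(\nu\et,\nu_{\theta})+5k\,\frC_{k}(\theta)\right]+3\sqrt k\,t+4k(1+\xi).
\]
\end{thm}

The posteriors depend neither on $t$ nor on $\xi$. When $\P(B)=1$, integrating the case $i=2$ over $\xi$ bounds the expected loss of a draw from $\rho_{X}$ with leading constant $3+22/k$.

\subsection{The case of a finite model}
Consider an uncorrupted $n$-sample, a model $\{P_{1},\dots,P_{M}\}$ and the uniform prior. By \eqref{eq-comp}, $\frC_{k}\le k\log M$. With probability at least $1-e^{-\xi}$, therefore,
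\begin{equation}\label{eq-fin}
\frac{R_{i}}{n}\le\left(C_{i}+\frac{22}k\right)\min_{j}h^{2}(P\et,P_{j})+\frac{5k^{2}\log M+4k(1+\xi)}{n}.
\end{equation}

\begin{cor}\label{cor-test}
For each $\kappa>2+\sqrt2$ there is a constant $C(\kappa)$ with the following property. Let $P_{1}\ne P_{2}$ and $n\ge C(\kappa)(1+\xi)/h^{2}(P_{1},P_{2})$. There is a randomised test that selects the candidate closer to $P\et$ with probability at least $1-e^{-\xi}$, whenever one of $h^{2}(P\et,P_{1})$ and $h^{2}(P\et,P_{2})$ is at least $\kappa$ times the other.
\end{cor}
\begin{proof}
Choose $k\ge25$ with $\kappa'=C_{1}+22/k<\kappa$. The larger of the two squared distances is at least $h^{2}(P_{1},P_{2})/4$. It therefore exceeds $\kappa'$ times the smaller one by at least $(1-\kappa'/\kappa)h^{2}(P_{1},P_{2})/4$. For $C(\kappa)$ large enough, this is more than the remainder in \eqref{eq-fin} with $i=1$.
\end{proof}
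The lower bound $2+\sqrt2$ of \citet{MBS} is thus the exact threshold in their testing problem.

\subsection{Optimality of the constants}
Let $M\ge2$ and $s=\sqrt{1-1/M}$. Split $[0,1)$ into intervals $I_{1},\dots,I_{M}$ of equal length, and let $P_{j}$ be uniform on the complement of $I_{j}$. Let $\mathcal P$ be the set of probabilities $P\et$ such that $\min_{j}h^{2}(P\et,P_{j})=1-s$.

\begin{thm}\label{thm-low}
Let $n\ge1$ and let $\widehat P$ be a possibly randomised estimator based on an $n$-sample from $P\et$.
\begin{enumerate}
\item[(i)] If $M=2$ and $\widehat P\in\{P_{1},P_{2}\}$, then
\[
\sup_{P\et\in\mathcal P}\P\left[h^{2}(P\et,\widehat P)\ge(2+\sqrt2)(1-s)\right]\ge\frac12.
\]
\item[(ii)] If $\widehat P\in\{P_{1},\dots,P_{M}\}$, then $\sup_{\mathcal P}\E[h^{2}(P\et,\widehat P)]\ge(1+s+s^{2})(1-s)$.
\item[(iii)] If $\widehat P$ is any probability, then $\sup_{\mathcal P}\E[h^{2}(P\et,\widehat P)]\ge(1+s)(1-s)$.
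\end{enumerate}
The same holds if one observes a Poisson process with intensity $nP\et$. If $\widehat P$ may be any finite measure, (iii) holds for $H^{2}$ with $(1+s)(1+s^{2})/2$ in place of $1+s$.
\end{thm}
These bounds do not depend on $n$, and $s\to1$ as $M\to\infty$. Since $h^{2}\le1$, a bound that holds for all $\xi$ also controls the expectation. Hence no procedure satisfies \eqref{eq-fin} for all finite models with a leading constant below $C_{i}$ and a remainder that vanishes as $n\to\infty$.

Part (i) is essentially the lower bound of \citet{MBS}, and is included for completeness. The proof of all three parts uses the method of \citet{BKM}, which hides a perturbation that a sample without repetitions cannot reveal.

\section{Proof of Theorem~\ref{thm-main}}\label{s-pmain}
We use the following form of Jensen's inequality. If $\KL(\rho)<\infty$ and $F$ is measurable and bounded from below on $\Theta^{j}$, then
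\begin{equation}\label{eq-DV}
\log\int e^{F}d\pi^{j}\ge\int F\,d\rho^{j}-j\,\KL(\rho).
\end{equation}
We also use Schauder's theorem: a continuous map from a nonempty closed convex subset of a Banach space into a compact subset of that set has a fixed point.

\begin{lem}\label{lem-fix}
Let $F$ be bounded and measurable on $\Theta\times\Theta^{k}$, and let $s>0$. There is a probability $\rho$ whose density with respect to $\pi$ is proportional to $e^{-F(\cdot,\rho)/s}$. It satisfies
\begin{equation}\label{eq-fix}
-s\log\int e^{-F(\theta,\rho)/s}d\pi(\theta)=F(\rho,\rho)+s\,\KL(\rho).
\end{equation}
\end{lem}
\begin{proof}
Let $\mathcal D$ be the set of probability densities bounded by $\exp(2\sup|F|/s)$. It is closed, convex and bounded in $\mathbb L_{2}(\pi)$, hence weakly sequentially compact. For $p\in\mathcal D$, let $\Phi(p)\in\mathcal D$ be the density proportional to $e^{-F(\cdot,p\cdot\pi)/s}$.

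Suppose that $p_{n}\to p$ weakly in $\mathcal D$. The integrals of $p_{n}^{\otimes k}$ over measurable rectangles converge to those of $p^{\otimes k}$. These functions are uniformly bounded, so $p_{n}^{\otimes k}\to p^{\otimes k}$ weakly in $\mathbb L_{2}(\pi^{k})$. Hence $F(\theta,p_{n}\cdot\pi)\to F(\theta,p\cdot\pi)$ for every $\theta$, and $\Phi(p_{n})\to\Phi(p)$ in norm by dominated convergence. Thus $\Phi$ is continuous and $\Phi(\mathcal D)$ is compact, so $\Phi$ has a fixed point. Integrating its logarithm against the corresponding $\rho$ gives \eqref{eq-fix}.
\end{proof}

For $s=1$, the next lemma follows from Lemma~4.2 of \citet{AC}, on which [BR] also rely.

\begin{lem}\label{lem-hol}
Let $(W(\theta))_{\theta\in\Theta}$ be a jointly measurable process with values in $(0,\infty]$, such that $\E_{B}[W(\theta)]\le Ce^{aL(\theta)}$ for all $\theta$. Then, for $s>0$,
\[
\E_{B}\left[\Bigl(\int W^{-1/s}d\pi\Bigr)^{-s}\right]\le\frac{C}{Z(a/s)^{s}}.
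\]
\end{lem}
\begin{proof}
Under $\P_{B}$, almost surely $W$ is finite $\pi$-almost everywhere. Let $\varphi=e^{-aL/s}$ and write $\varphi=(\varphi^{s+1}W)^{1/(s+1)}(W^{-1/s})^{s/(s+1)}$. H\"older's inequality gives
\[
Z(a/s)^{s+1}\Bigl(\int W^{-1/s}d\pi\Bigr)^{-s}\le\int\varphi^{s+1}W\,d\pi.
\]
The right-hand side has expectation at most $C\int\varphi\,d\pi=CZ(a/s)$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop-norm}}
We fix $x$ and omit it. Assume first that $S$ and $S'$ are bounded, and take $\rho$ from Lemma~\ref{lem-fix} with $F=S$ and $s=m$. By \eqref{eq-DV},
\[
\log W(\theta,\theta')\ge S(\theta,\rho)-S'(\theta',\rho)-k\,\KL(\rho).
\]
The definition of $q$ and \eqref{eq-fix} then give
\begin{align*}
\log q(\theta')&\ge-S'(\theta',\rho)-k\,\KL(\rho)-m\log\int e^{-S(\theta,\rho)/m}d\pi(\theta)\\
&=S(\rho,\rho)-S'(\theta',\rho)+\KL(\rho).
\end{align*}
Using \eqref{eq-DV} again,
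\[
\log\int q\,d\pi\ge\int\log q\,d\rho-\KL(\rho)\ge S(\rho,\rho)-S'(\rho,\rho).
\]
The last quantity is nonnegative, as one sees by integrating Assumption~\ref{ass-bal}(i) against $\rho^{m}$.

In the general case, take $N$ large enough that $p_{N}=\pi(\Theta_{N})>0$, and set
\[
\widetilde q_{N}(\theta')=\Bigl[\int_{\Theta_{N}}W(\theta,\theta')^{-1/m}d\pi(\theta)\Bigr]^{-m}.
\]
By Assumption~\ref{ass-bal}(ii), each $\widetilde q_{N}$ is bounded on $\Theta$. Moreover $\widetilde q_{N}\downarrow q$, so $\int q\,d\pi<\infty$. Let $W_{N}$ and $q_{N}$ be the analogues of $W$ and $q$ for the prior $\pi(\cdot\,|\,\Theta_{N})$ on $\Theta_{N}$. Then $W_{N}\le p_{N}^{-k}W$, and hence $q_{N}\le p_{N}^{m-k}\,\widetilde q_{N}=p_{N}\widetilde q_{N}$. The bounded case yields
\[
1\le p_{N}^{-1}\int_{\Theta_{N}}q_{N}\,d\pi\le\int\widetilde q_{N}\,d\pi.
\]
We conclude by dominated convergence.\qed

\subsection{End of the proof of Theorem~\ref{thm-main}}
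(i) Proposition~\ref{prop-norm} gives $d\pi_{X}/d\pi\le q_{X}$. By Assumption~\ref{ass-lap} and $G\ge0$,
\[
\E_{B}[W_{X}(\theta,\theta')]\le e^{A-bL(\theta')}Z(c)^{k}\,e^{aL(\theta)}.
\]
For fixed $\theta'$, Lemma~\ref{lem-hol} with $s=m$ gives \eqref{eq-point}. Multiplying by $e^{sL}$ and integrating against $\pi$ gives \eqref{eq-mom}.

(ii) Let $W(\theta)=\int e^{S(X,\theta,z)+G(z)}d\pi^{k}(z)$. Since $bL\ge0$, Assumption~\ref{ass-lap} gives $\E_{B}[W(\theta)]\le e^{A}Z(c)^{k}e^{aL(\theta)}$. By \eqref{eq-DV},
\[
\log W(\theta)\ge S(X,\theta,\rho_{X})+\int G\,d\rho_{X}^{k}-k\,\KL(\rho_{X}).
\]
Together with \eqref{def-eq}, this shows that $(\int W^{-1/k}d\pi)^{-k}\ge\exp(\int G\,d\rho_{X}^{k}-1)$. Lemma~\ref{lem-hol} with $s=k$ gives \eqref{eq-mom2}.\qed

\section{Other proofs}\label{s-other}
\subsection{Proof of Lemma~\ref{lem-comp}}
Write $V=V_{\theta}$, and let $r\ge r_{\gamma}(\theta)$ be positive. We claim that $V(y)\le e^{\gamma y}V(r)$ for all $y\ge0$. This is clear for $y\le r$. For $r\le y\le2r$, we have $V(y)\le V(2r)\le e^{\gamma r}V(r)$. For $y>2r$, it follows by induction from $V(y)\le e^{\gamma y/2}V(y/2)$. If $r_{\gamma}(\theta)=0$, the claim extends to $r=0$ by right-continuity. Therefore
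\[
\int e^{-2\gamma\ell(\theta,\theta')}d\pi(\theta')=\int_{0}^{\infty}2\gamma e^{-2\gamma y}V(y)\,dy\le2V(r_{\gamma}(\theta)).
\]
This proves the first assertion and the first bound in \eqref{eq-comp}. For the second bound, note that the integral is at most one.\qed

\subsection{Proof of Proposition~\ref{prop-eq}}
There is a countably generated $\sigma$-algebra $\mathfrak B_{0}\subset\mathfrak B$ such that $S$ is $\mathcal E\otimes\mathfrak B_{0}^{\otimes m}$-measurable. For each integer $N\ge1$, choose a countable $\mathbb L_{1}(\pi)$-dense subset of the $\mathfrak B_{0}$-measurable probability densities bounded by $N$. Enumerate the union of these sets as $p_{1},p_{2},\dots$

Fix $x$ and apply Lemma~\ref{lem-fix} with $F=S(x,\cdot)$ and $s=k$. The resulting $\rho$ has a bounded $\mathfrak B_{0}$-measurable density. At $\rho$, the left-hand side of \eqref{def-eq} equals $-S(x,\rho,\rho)$, which is nonpositive by Assumption~\ref{ass-bal}(i). This left-hand side is continuous along uniformly bounded sequences of densities that converge in $\mathbb L_{1}(\pi)$. So some $p_{j}\cdot\pi$ satisfies the inequality in \eqref{def-eq} at $x$. The least such index $j(x)$ is measurable, and we set $\rho_{x}=p_{j(x)}\cdot\pi$.\qed

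\subsection{Proof of Corollary~\ref{cor-BR}}
Take $A,a,b,c$ as in Example~\ref{ex-BR}, and let $r=r_{\gamma}(\theta\et)$ and $V=V_{\theta\et}(r)$. Both $b-\gamma$ and $c$ are at least $2\gamma$, so $Z(b-\gamma)$ and $Z(c)$ are at most $2V$ by Lemma~\ref{lem-comp}. Also $Z(a/2)\ge e^{-ar/2}V$. Thus \eqref{eq-mom} gives $\E_{B}[e^{\gamma L(\widehat\theta)}]\le4e^{A+ar}$, and Markov's inequality concludes.\qed

\subsection{Proof of Theorem~\ref{thm-Hell}}
The three constants come from the following lemma.

\begin{lem}\label{lem-three}
Let $u_{0},\dots,u_{k}\ge0$ have quadratic mean $\sigma$. Let $\overline u_{j}$ and $\tau_{j}$ be the arithmetic and quadratic means of the $k$ numbers $u_{l}$, $l\ne j$. Then
\begin{align}
\sum_{j=0}^{k}\left[(K_{1}u_{j}-\alpha\tau_{j})_{+}+(\alpha\tau_{j}-u_{j})_{+}\right]&\le m(K_{1}-1)\sigma,\label{eq-b1}\\
\sum_{j=0}^{k}(K_{2}u_{j}-\overline u_{j})_{+}&\le m(K_{2}-1)\sigma,\label{eq-b2}\\
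\sum_{j=0}^{k}(K_{3}u_{j}-\tau_{j})_{+}&\le m(K_{3}-1)\sigma.\label{eq-b3}
\end{align}
\end{lem}
\begin{proof}
By homogeneity we may take $\sigma=1$, so that $\sum_{j}u_{j}^{2}=m$. Fix $j$ and write $u=u_{j}$ and $\tau=\tau_{j}$. Then $u^{2}+k\tau^{2}=m$.

For \eqref{eq-b1}, let $\eta=(K_{1}-1)/2$. The definition of $K_{1}$ gives $2\eta\sqrt{2k/m}=K_{1}$ and $\alpha=\eta\sqrt{k/m}$. Hence $p=\alpha\tau=\eta\sqrt{1-u^{2}/m}$ lies between $\eta(1-u^{2}/m)$ and $\eta$. The $j$-th term equals
\[
\max\{0,\ p-u,\ 2\eta u,\ K_{1}u-p\}.
\]
The first three entries are at most $\eta(1+u^{2})$. So is the last one, because
\[
\eta(1+u^{2})+p\ge\eta\Bigl(2+\frac km u^{2}\Bigr)\ge2\eta\sqrt{\frac{2k}m}\,u=K_{1}u.
\]
Summing over $j$ gives the bound $2\eta m$.

For \eqref{eq-b2}, let $v\le1$ be the arithmetic mean of $u_{0},\dots,u_{k}$. Then $K_{2}u-\overline u_{j}=(m/k)(3u-v)$. The number $u^{2}+u+1-v$ is nonnegative and at least $3u-v$, and its sum over $j$ is $2m$. This proves \eqref{eq-b2}, since $K_{2}-1=2m/k$.

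For \eqref{eq-b3}, it suffices to show that $K_{3}u-\tau\le(K_{3}-1)u^{2}$. Using $u^{2}+k\tau^{2}=m$,
\[
k\left[(K_{3}-1)u^{2}-K_{3}u+\tau\right]=\Bigl(k+\frac12\Bigr)(u-1)^{2}-\frac k2(\tau-1)^{2}.
\]
This is nonnegative. Indeed, $u+1\le\sqrt m+1\le k$, so
\[
|\tau-1|\le|\tau^{2}-1|=\frac{u+1}{k}\,|u-1|\le|u-1|.\qedhere
\]
\end{proof}

From now on $\eps=1/k\le0.04$. We have $K_{1}\le3.6$, since $K_{1}$ decreases with $k$. From $\sqrt{1+\eps}\le1+\eps/2$ we get $1/K_{1}\ge1/C_{1}-\eps/\sqrt8$, so $K_{1}-C_{1}\le K_{1}C_{1}\eps/\sqrt8\le5\eps$. For $i=1,2,3$ we have respectively $K\le K_{1}$, $K=3+2\eps$ and $K=2+2\eps+\eps^{2}$. In all cases,
\begin{equation}\label{eq-K}
2\le K\le C_{i}+5\eps\le3.62.
\end{equation}

\medskip
\noindent\emph{Step 1: a pointwise inequality.}
Fix $\theta,\theta',z$ and write $g=g_{\theta,z}$, $g'=g'_{\theta',z}$, $\sigma=\sigma_{\theta,z}$ and $\sigma'=\sigma_{\theta',z}$. Then $\Delta(X,\theta,\theta',z)=\lambda[\int f\,dX+\int f_{0}\,d\mu]$, where
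\[
f=K-1-g-g',\qquad f_{0}=Ku_{\theta}^{2}-\omega_{1}u_{\theta'}^{2}-(1-\omega_{1})\tau_{z}^{2}-g\sigma^{2}-g'\sigma'^{2}.
\]
We have $0\le g\le K\sqrt m$ and $0\le g'\le\omega_{1}\alpha\sqrt{m/k}=\omega_{1}(K_{1}-1)/2\le K-1$. Hence $f_{0}$ is $\mu$-integrable, and
\begin{equation}\label{eq-f}
-K\sqrt m\le f\le K-1\quad\text{everywhere on }\cX.
\end{equation}
At each point of $\cX$, consider the quadratic polynomial $Q=Q_{1}-Q_{2}$, where
\begin{align*}
Q_{1}(s)&=K(s-u_{\theta})^{2},\\
Q_{2}(s)&=\omega_{1}(s-u_{\theta'})^{2}+\frac{\omega_{2}}k\sum_{j=1}^{k}(s-u_{z_{j}})^{2}+\omega_{3}(s-\tau_{z})^{2}.
\end{align*}
Expanding it gives
\[
Q(s)=(K-1)s^{2}-2ys+Ku_{\theta}^{2}-\omega_{1}u_{\theta'}^{2}-(1-\omega_{1})\tau_{z}^{2},
\]
with $y=Ku_{\theta}-\omega_{1}u_{\theta'}-\omega_{2}\overline u_{z}-\omega_{3}\tau_{z}$. By the definitions of $g$ and $g'$, $y\le g\sigma+g'\sigma'$. For $s\ge0$ it follows that $2ys\le g(s^{2}+\sigma^{2})+g'(s^{2}+\sigma'^{2})$, that is,
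\begin{equation}\label{eq-min}
fs^{2}+f_{0}\le Q(s)\quad\text{for all }s\ge0.
\end{equation}

\medskip
\noindent\emph{Step 2: Assumption~\ref{ass-bal}.}
Let $\Theta_{N}=\{\theta:\nu_{\theta}(\cX)\le N\}$. The bounds on $g$ and $g'$ show that $S(x,\cdot)$ and $S'(x,\cdot)$ are bounded on $\Theta_{N}^{m}$. Also $\Delta\le\lambda[(K-1)x(\cX)+K\nu_{\theta}(\cX)]$. This proves (ii), and shows that $S(x,\cdot)$ is bounded when the total masses are.

For (i), fix $\theta_{0},\dots,\theta_{k}$. The function $\sigma_{0}=\sigma_{\theta_{j},\theta_{-j}}$ does not depend on $j$, and $\sum_{j}u_{\theta_{j}}^{2}=\sum_{j}\tau_{\theta_{-j}}^{2}=m\sigma_{0}^{2}$. The sum in (i) therefore equals
\[
\lambda\int\Bigl[m(K-1)-\sum_{j=0}^{k}\bigl(g_{\theta_{j},\theta_{-j}}+g'_{\theta_{j},\theta_{-j}}\bigr)\Bigr]\left(dx+\sigma_{0}^{2}d\mu\right).
\]
The numerator of $g_{\theta,z}$ is at most
\[
\omega_{1}(K_{1}u_{\theta}-\alpha\tau_{z})_{+}+\omega_{2}(K_{2}u_{\theta}-\overline u_{z})_{+}+\omega_{3}(K_{3}u_{\theta}-\tau_{z})_{+}.
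\]
Adding \eqref{eq-b1}--\eqref{eq-b3} with weights $\omega_{1},\omega_{2},\omega_{3}$ shows that the integrand is nonnegative where $\sigma_{0}>0$. Where $\sigma_{0}=0$, it equals $m(K-1)$. So (i) holds, and the posteriors are well defined by Propositions~\ref{prop-norm} and~\ref{prop-eq}.

\medskip
\noindent\emph{Step 3: Assumption~\ref{ass-lap}.}
Write $\nu\et=w^{2}\cdot\mu+\nu_{\perp}$, with $w\ge0$ and $\nu_{\perp}$ singular with respect to $\mu$. Since $\lambda f<1$, we may set $s=w/(1-\lambda f)\ge0$ and $d=s-w=\lambda fs$. The inequality $e^{\lambda f}\le1/(1-\lambda f)$ gives
\[
\lambda^{-1}(e^{\lambda f}-1)w^{2}\le fsw=fs^{2}-d^{2}/\lambda.
\]
By \eqref{eq-min} and $1/\lambda=6k$,
\begin{align*}
\lambda^{-1}(e^{\lambda f}-1)w^{2}+f_{0}&\le Q(w+d)-6kd^{2}\\
&=Q(w)+Q'(w)d-(6k-K+1)d^{2}\\
&\le Q(w)+\frac{Q'(w)^{2}}{4(6k-K+1)}.
\end{align*}
The Cauchy--Schwarz inequality gives $Q'(w)^{2}\le4(K+1)[Q_{1}(w)+Q_{2}(w)]$, and $(K+1)/(6k-K+1)\le\eps$ by \eqref{eq-K}. Hence
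\begin{equation}\label{eq-ac}
\lambda^{-1}(e^{\lambda f}-1)w^{2}+f_{0}\le(1+\eps)Q_{1}(w)-(1-\eps)Q_{2}(w).
\end{equation}
For the singular part, $f\le K-1$ gives
\begin{equation}\label{eq-sing}
\lambda^{-1}(e^{\lambda f}-1)\le K-1+\frac{(K-1)^{2}}{6k-K+1}\le(1+\eps)K-(1-\eps).
\end{equation}

We integrate \eqref{eq-ac} against $\mu$ and \eqref{eq-sing} against $\nu_{\perp}$. Recall that $2H^{2}(\nu\et,v^{2}\cdot\mu)=\int(w-v)^{2}d\mu+\nu_{\perp}(\cX)$ for $v\ge0$. With
\[
\Lambda_{1}=L(\theta'),\qquad\Lambda_{2}=\frac1k\sum_{j=1}^{k}L(z_{j}),\qquad\Lambda_{3}=H^{2}\Bigl(\nu\et,\frac1k\sum_{j=1}^{k}\nu_{z_{j}}\Bigr),
\]
we obtain from \eqref{eq-subP} that
\begin{align*}
\log\E\left[e^{\Delta(X\et,\theta,\theta',z)}\right]&\le\frac1{3k}\Bigl[(1+\eps)KL(\theta)-(1-\eps)\sum_{l=1}^{3}\omega_{l}\Lambda_{l}\Bigr]\\
&=aL(\theta)-b_{0}\Lambda_{i}-c\sum_{j=1}^{k}L(z_{j}),
\end{align*}
where
\[
a=\frac{(1+\eps)K}{3k},\qquad b_{0}=\frac{(1-\eps)^{2}}{3k},\qquad c=\frac{1-\eps}{3k^{3}}.
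\]
On $B$, replacing $X\et$ by $X$ changes $\Delta$ by at most $\lambda K\sqrt m\,t$, by \eqref{eq-f}. So Assumption~\ref{ass-lap} holds with these $a$ and $c$, and with $A=\lambda K\sqrt m\,t-\log\P(B)$. We take $(b,G)=(b_{0},0)$ if $i=1$, and $(b,G)=(0,b_{0}\Lambda_{i})$ otherwise.

\medskip
\noindent\emph{Step 4: conclusion.}
We have $\int\Lambda_{2}\,d\rho_{X}^{k}=R_{2}$. By concavity of the square root, $\int\Lambda_{3}\,d\rho_{X}^{k}\ge R_{3}$. Let $p=m$ if $i=1$, and $p=k$ otherwise. Theorem~\ref{thm-main} gives in all three cases
\begin{equation}\label{eq-last}
\log\E\left[e^{(b_{0}-c)R_{i}}\mathbf 1_{B}\right]\le1+\lambda K\sqrt m\,t+p\log\frac{Z(c)}{Z(a/p)}.
\end{equation}
Fix $\theta\in\Theta$ and $r\ge0$. The triangle inequality for $H$ implies that, for all $\theta'$,
\[
\tfrac12\ell(\theta,\theta')-L(\theta)\le L(\theta')\le(1+\eps)L(\theta)+m\,\ell(\theta,\theta').
\]
We use the left inequality and $c\ge4\gamma_{k}$ to bound $Z(c)$ from above. We use the right one on $\{\ell(\theta,\cdot)\le r\}$ to bound $Z(a/p)$ from below. This gives
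\[
p\log\frac{Z(c)}{Z(a/p)}\le\left[mc+(1+\eps)a\right]L(\theta)+amr+mD_{\gamma_{k}}(\theta,r).
\]
Note that $3k(b_{0}-c)\ge1-2\eps$ and $3kmc\le\eps$. Apply Markov's inequality to \eqref{eq-last}. On $B$, outside an event of probability at most $e^{-\xi}$, we have for all $\theta$ and $r$
\begin{align*}
(1-2\eps)R_{i}&\le\left[(1+\eps)^{2}K+\eps\right]L(\theta)+(1+\eps)^{2}Kkr\\
&\quad+3(1+\eps)k^{2}D_{\gamma_{k}}(\theta,r)+\tfrac12K\sqrt m\,t+3k(1+\xi).
\end{align*}
Since $\eps\le0.04$,
\[
C_{i}(4+\eps)+5(1+\eps)^{2}+1\le20.21\le22(1-2\eps).
\]
With \eqref{eq-K}, this shows that $(1+\eps)^{2}K+\eps\le(1-2\eps)(C_{i}+22\eps)$. After division by $1-2\eps\ge0.92$, the four other coefficients are at most $5k$, $5k^{2}$, $3\sqrt k$ and $4k$. Taking the infimum over $r$ and $\theta$ completes the proof.\qed

\subsection{Proof of Theorem~\ref{thm-low}}
Let $N\ge n$ be an integer. Draw $j$ uniformly in $\{1,\dots,M\}$, then $Y_{1},\dots,Y_{N}$ independently and uniformly in $I_{j}$. With $\mathrm{Leb}$ the Lebesgue measure, set
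\[
P\et=\mathbf 1_{[0,1)\setminus I_{j}}\cdot\mathrm{Leb}+\frac1{MN}\sum_{l=1}^{N}\delta_{Y_{l}}.
\]
The affinity $\int\sqrt{dP\et dP_{j'}}$ equals $s$ if $j'=j$, and $(2s^{2}-1)/s$ otherwise. Thus
\begin{equation}\label{eq-dist}
h^{2}(P\et,P_{j})=1-s,\qquad h^{2}(P\et,P_{j'})=\Bigl(2+\frac1s\Bigr)(1-s)\quad\text{for }j'\ne j,
\end{equation}
and $P\et\in\mathcal P$. Each supremum in the theorem is at least the corresponding average over this random $P\et$.

To generate the sample, take $U_{1},\dots,U_{n}$ uniform on $[0,1)$ and labels $l_{1},\dots,l_{n}$ uniform on $\{1,\dots,N\}$, independent of each other and of $(j,Y)$. Let $X_{i}=U_{i}$ if $U_{i}\notin I_{j}$, and $X_{i}=Y_{l_{i}}$ otherwise. Given $(j,Y)$, this is an $n$-sample from $P\et$.

Let $F$ be the event that the labels are distinct, so that $\P(F)\ge1-n^{2}/N$. Given $F$ and $j$, the $X_{i}$ are independent and uniform on $[0,1)$. Hence, given $F$, the index $j$ is uniform and independent of $\widehat P$.

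If $\widehat P$ lies in the model, it therefore differs from $P_{j}$ with conditional probability $s^{2}$. For $M=2$ we have $s^{2}=1/2$ and $2+1/s=2+\sqrt2$, so (i) follows from \eqref{eq-dist} as $N\to\infty$. For general $M$, the expected loss given $F$ is
\[
\left[1-s^{2}+s^{2}(2+1/s)\right](1-s)=(1+s+s^{2})(1-s),
\]
which gives (ii).

Now let $\widehat P$ be a finite measure of mass $\zeta^{2}$, and let $\widehat p$ be the density of its absolutely continuous part. Given $j$ and the labels, the $Y_{l}$ whose labels were not drawn are independent of $\widehat P$. Almost surely, they are not atoms of $\widehat P$. By the Cauchy--Schwarz inequality,
\[
\int\sqrt{dP\et d\widehat P}\le\int_{[0,1)\setminus I_{j}}\sqrt{\widehat p}\;d\mathrm{Leb}+\zeta\sqrt{n/N}.
\]
The average over $j$ of the first term is $s^{2}\int\sqrt{\widehat p}\,d\mathrm{Leb}\le s^{2}\zeta$. Given $F$ and $\widehat P$, the expectation of $H^{2}(P\et,\widehat P)$ is thus at least
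\[
\frac{1+\zeta^{2}}2-\zeta\left(s^{2}+\sqrt{n/N}\right).
\]
For $\zeta=1$, this tends to $1-s^{2}$ as $N\to\infty$, which proves (iii). Its minimum over $\zeta$ tends to $(1-s^{4})/2$, which proves the statement for finite measures.

Finally, a Poisson process with intensity $nP\et$ is a sample from $P\et$ whose size is Poisson with mean $n$, whatever $P\et$ is. We apply the above argument conditionally on this size, and let $N\to\infty$ using Fatou's lemma.\qed

\end{document}
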